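# Sign and gradient correction of the Lee-Huang-Yang energy in dipolar waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** The beyond-mean-field energy of a dipolar condensate in a waveguide is known numerically for a round harmonic trap. We treat general transverse traps analytically, at the point where the dipolar and contact mean fields cancel. The correction is repulsive at every density in all harmonic waveguides, and in all anharmonic ones whose local frequencies vary by less than a factor 9/4. There also exist traps in which it is attractive at low density, and then it changes sign exactly once. At high density we derive the leading correction to the local density approximation, with a bound on the remainder. It follows from a gradient functional that we obtain explicitly for all dipolar strengths up to the instability.

**Introduction.—** When contact and dipolar interactions nearly cancel, the Lee-Huang-Yang (LHY) energy decides whether a condensate binds. It is usually taken from the uniform gas [1] through the local density approximation (LDA), which fails under tight confinement.

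Edler *et al.* [2] computed it numerically for a round harmonic waveguide by integrating the Hugenholtz-Pines equation. They reported a correction that is attractive at low density and repulsive for $n_{\rm 1D}a>0.42$, which produces droplets at $\varepsilon_{dd}\le1$. They left anharmonic confinement open.

That equation does not fix the term quadratic in the density. Pricoupenko and Petrov [3] pointed out that Ref. [2] took this term from the lowest transverse mode alone. They evaluated the renormalized two- and three-body terms numerically for round and planar harmonic traps. The two-body term was positive, and they remarked that its sign might depend on the confinement. Models with periodic transverse boundaries give either sign [4,5]. The crossover has also been studied for contact interactions [6], and for dipoles in a lattice [7]. The gradient correction to the LDA is known for contact interactions [8] but, to our knowledge, not for dipoles.

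In this Letter we show that a single coefficient controls the sign of the correction at all densities, in any trap. We bound this coefficient from both sides and show that both signs occur. We then derive the dipolar gradient correction, and prove that it gives the second term of the high-density expansion. As in Refs. [1,2], we work throughout at Bogoliubov order, with the scattering length much smaller than all trap lengths.

**Dipolar interaction in a waveguide.—** We set $\hbar=M=1$. The atoms are polarized along the free axis $z$ and confined by a potential $W(\mathbf x)$ in the transverse plane. We assume that $W$ is bounded below, and that its normalized ground state $\psi>0$ is bounded and separated from the rest of the spectrum by a gap. We write $\nu=\psi^2$, and $n$ for the 1D density. For momentum $\mathbf p=(\mathbf q,k)$ the interaction is

$$V(\mathbf p)=gf,\qquad f=1+\varepsilon_{dd}\left(3k^2/p^2-1\right),\qquad g=4\pi a, \tag{1}$$

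where $a$ is the 3D scattering length.

Unless stated otherwise we take $\varepsilon_{dd}=1$. Then $V=3gk^2/p^2$ vanishes at $k=0$, so $\sqrt n\,\psi$ solves the Gross-Pitaevskii equation at every density. Excitations of axial momentum $k$ are governed by two transverse operators,

$$h=-\tfrac12\nabla^2+W-E_0+\tfrac12k^2,\qquad U=\psi\,V(\hat{\mathbf q},k)\,\psi\ge0,$$

with $E_0$ the ground-state energy of the trap.

**LHY correction.—** The LHY energy per unit length is

$$\mathcal E=\int\!\frac{dk}{2\pi}\,e_k+\frac{n^2}{2}\int\! d^2x\,\nu^2\!\int\!\frac{d^3p}{(2\pi)^3}\frac{V^2}{p^2},\qquad e_k=\frac12{\rm Tr}\Big[\sqrt{h^{1/2}(h+2nU)h^{1/2}}-h-nU\Big]. \tag{2}$$

The second term is the usual Born subtraction [1,3], which makes $a$ the physical scattering length. In both terms we multiply $V$ by $(1+p^2/\Lambda^2)^{-2}$, and we let $\Lambda\to\infty$ at the end.

We introduce

$$G=\frac{2h}{h^2+\omega^2},\qquad T=G^{1/2}UG^{1/2}\ge0,\qquad \langle\!\langle\,\cdot\,\rangle\!\rangle=\int\frac{dk}{2\pi}\int_0^\infty\frac{d\omega}{2\pi}\,{\rm Tr}(\cdot).$$

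The energy and the chemical potential $\Delta\mu=d\mathcal E/dn$ then take the form

$$\mathcal E=c_2n^2+\big\langle\!\big\langle\ln(1+nT)-nT+\tfrac12n^2T^2\big\rangle\!\big\rangle,\qquad \frac{\Delta\mu}{n}=2c_2+\Big\langle\!\Big\langle\frac{nT^3}{1+nT}\Big\rangle\!\Big\rangle, \tag{3}$$

where $c_2$ depends only on $a$ and the trap. The last term increases strictly from $0$ to $\infty$ with $n$. Every trap therefore belongs to one of two classes:

- If $c_2\ge0$, then $\mathcal E$ and $\Delta\mu$ are positive and increasing at all densities.
- If $c_2<0$, then $\Delta\mu$ is negative below a single critical density and positive above it.

In both cases $\Delta\mu$ and $\mathcal E/n$ are strictly convex in $n$.

**Role of the confinement.—** The coefficient $c_2$ is the difference of two divergent quantities, but it can be bounded without knowing any excited mode. Let $P=\nu(\mathbf X+\boldsymbol\rho/2)\,\nu(\mathbf X-\boldsymbol\rho/2)$ be the transverse pair density, and define

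$$D=\int\! d^2X\,d^2\rho\,\frac{-\partial_\rho P}{\rho^2}=\int\!\frac{d^2q}{2\pi}\,q\,|\tilde\nu(\mathbf q)|^2>0,\qquad F=\int\! d^2X\,d^2\rho\,\frac{(\partial_\rho P)^2}{\rho P}.$$

For every trap,

$$\frac{27\pi a^2}{128}\Big(D-\frac23F\Big)\le c_2\le\frac{27\pi a^2}{128}\,D. \tag{4}$$

Suppose now that the curvature matrix of the trap obeys $\Omega^2\le\nabla\nabla W\le\lambda^2\Omega^2$ everywhere, for some constant positive matrix $\Omega$. No symmetry is required. Then

$$F\le\sqrt\lambda\,D. \tag{5}$$

Hence *the LHY correction is repulsive at all densities whenever $\lambda<9/4$.* This includes harmonic traps of any aspect ratio, for which $\lambda=1$.

For a round trap with oscillator length $l_\perp$ one has $D=F=\sqrt{\pi/2}/l_\perp^3$, so that

$$0.276<c_2\,l_\perp^3/a^2<0.831.$$

The numerical result of Ref. [3] corresponds to $0.36$.

Some condition on the trap is necessary. Starting from a round harmonic trap, we modify $W$ inside a sheet of thickness of order $d$, so that $\psi$ nearly vanishes there. As $d\to0$,

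$$c_2\le\frac{a^2}{l_\perp^3}\Big[C-C'\ln\frac{l_\perp}{d}\Big],\qquad C'>0. \tag{6}$$

Both classes of traps therefore exist, which answers the question of Ref. [3] on the dependence of the sign on the confinement.

**Beyond the local density approximation.—** Consider a 3D profile $n_{\rm 3D}(\mathbf r)$ and any $0\le\varepsilon_{dd}\le1$. Through second order in gradients, the LHY energy density is

$$\frac{256\sqrt\pi}{15}Q_5\,a^{5/2}n_{\rm 3D}^{5/2}+\frac{a^{3/2}}{48\sqrt\pi}\,\frac{\gamma_\perp(\nabla_\perp n_{\rm 3D})^2+\gamma_\parallel(\partial_zn_{\rm 3D})^2}{\sqrt{n_{\rm 3D}}}. \tag{7}$$

Here $f=1-\varepsilon_{dd}+3\varepsilon_{dd}s^2$, and $Q_5=\int_0^1f^{5/2}ds$ is the coefficient of Ref. [1]. The new coefficients are the elementary integrals

$$\begin{aligned}\gamma_\perp&=\int_0^1\!ds\Big[270\,\varepsilon_{dd}^2\,s^4(1-s^2)f^{-1/2}-\big(\tfrac{98}{3}-30s^2\big)f^{3/2}\Big],\\ \gamma_\parallel&=\int_0^1\!ds\Big[540\,\varepsilon_{dd}^2\,s^2(1-s^2)^2f^{-1/2}-\big(\tfrac83+60s^2\big)f^{3/2}\Big].\end{aligned} \tag{8}$$

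At $\varepsilon_{dd}=0$ both equal $-68/3$, which reproduces the term found by Braaten and Nieto [8]. At intermediate strengths the correction is anisotropic. At $\varepsilon_{dd}=1$ it becomes isotropic again, with

$$\gamma_\perp=\gamma_\parallel=-2\sqrt3,\qquad Q_5=3\sqrt3/2 .$$

For the same $a$ and the same profile, the ratio of the gradient term to the LDA term is then exactly 17 times smaller than in a contact gas.

In general Eq. (7) is a gradient expansion in the usual sense: its coefficients are exact, but we do not bound its remainder. For a waveguide at $\varepsilon_{dd}=1$ we do bound it. Call a trap smooth if $\psi$ decays faster than any power and all derivatives of $\ln\psi$ grow at most polynomially. Harmonic traps are smooth. For every smooth trap and every $\delta>0$, as $n\to\infty$,

$$\mathcal E=\frac{128\sqrt{3\pi}}{5}(na)^{5/2}\!\int\! d^2x\,\nu^{5/2}-\frac{\sqrt3}{24\sqrt\pi}(na)^{3/2}\!\int\! d^2x\,\frac{(\nabla\nu)^2}{\sqrt\nu}+O(n^{1+\delta}). \tag{9}$$

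The expansion may be differentiated once, and it contains no $n^2$ term. The energy thus lies below the LDA at high density, whereas for $c_2>0$ it lies above it at low density. For the round trap, with $\kappa=na$,

$$\frac{\Delta\mu}{\hbar\omega_\perp}\frac{l_\perp}{a}=\frac{128\sqrt3}{5\pi}\kappa^{3/2}-\frac{\sqrt3}{9\pi}\kappa^{1/2}+O(\kappa^\delta). \tag{10}$$

Equation (10) can be compared with Ref. [2] without fitting. The two values of the two-body coupling given in Ref. [3] imply that the curve of Ref. [2] is shifted by $-9.2\,\kappa$. With this shift, Eq. (10) vanishes at $\kappa\simeq0.43$ and is minimal at $\kappa\simeq0.19$, while the energy per particle is minimal at $\kappa\simeq0.30$. The reported values are $0.42$, $0.2$ and $0.3$. The shift thus accounts for all three features. The comparison is too coarse to test the small gradient term.

**Phase diagram.—** For $|\varepsilon_{dd}-1|$ of order $a/l_\perp$, the mean-field energy $2\pi a(1-\varepsilon_{dd})n^2\int\nu^2$ is comparable to $\mathcal E$. To this order $\mathcal E$ may be evaluated at $\varepsilon_{dd}=1$, as in Ref. [2]. The total energy per particle is strictly convex and grows faster than linearly. Its slope at $n=0$ changes sign at

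$$\varepsilon_c=1+\frac{c_2}{2\pi a\int\nu^2}. \tag{11}$$

For $\varepsilon_{dd}>\varepsilon_c$ there is exactly one liquid density of zero pressure, and it tends continuously to zero at $\varepsilon_c$. This extends to arbitrary traps the behavior found for periodic boundaries [5].

For $\varepsilon_{dd}\le\varepsilon_c$ the generalized Gross-Pitaevskii functional has no state of negative energy, for any atom number. Indeed, its local part is non-negative, and so are the kinetic energy and the remaining interaction $\varepsilon_{dd}\langle\psi|U|\psi\rangle$.

For the round trap, Eq. (4) gives $0.276\,a/l_\perp<\varepsilon_c-1<0.831\,a/l_\perp$. Droplets at $\varepsilon_{dd}\le1$ are excluded in every trap with $\lambda<9/4$. They do exist in the traps of Eq. (6), for small enough $d$.

**Conclusions.—** Quantum fluctuations in a dipolar waveguide are repulsive at all densities for harmonic and moderately anharmonic confinement, but a structured trap can make them attractive. Equations (7) and (8) give the leading correction to the functional commonly used for dipolar droplets. We have not determined whether the repulsion holds for every convex trap, nor have we treated effects beyond Bogoliubov order.

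---

# Supplementary material

Below, $C$ denotes constants that may depend on the trap.

## Derivation of equation (3)

For $\xi,\epsilon>0$,

$$\xi-\epsilon=\int_0^\infty\frac{d\omega}{\pi}\ln\frac{\omega^2+\xi^2}{\omega^2+\epsilon^2},\qquad \int_0^\infty\frac{d\omega}{\pi}\frac{2\epsilon}{\epsilon^2+\omega^2}=1 .$$

These identities turn Eq. (2) into the standard ring-diagram form

$$e_k=\int_0^\infty\frac{d\omega}{2\pi}{\rm Tr}\,[\ln(1+nT)-nT].$$

Adding and subtracting $n^2T^2/2$ gives Eq. (3), with

$$2c_2=\lim_{\Lambda\to\infty}\Big[\int\nu^2\!\int\!\frac{d^3p}{(2\pi)^3}\frac{V^2}{p^2}-\langle\!\langle T^2\rangle\!\rangle\Big]. \tag{S1}$$

The next section shows that this limit exists.

The function $\ln(1+y)-y+y^2/2$ is increasing and at most $y^3/3$, and $T$ increases with $\Lambda$. The remaining term of Eq. (3) therefore converges if $\langle\!\langle T^3\rangle\!\rangle<\infty$. To verify this we use the Kato-Seiler-Simon inequality [9]: for $\Phi\ge0$ and $r\ge1$,

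$${\rm Tr}\,[\psi\Phi(\hat{\mathbf q})\psi]^r\le\int\nu^r\int\frac{d^2q}{(2\pi)^2}\Phi^r. \tag{S2}$$

Put $m=k^2+\omega$, and note that $U\le3g\nu$ and $G\le2\sqrt2\,(h+\omega)^{-1}$.

For large $m$ we have $G\le C(\hat q^2+m)^{-1}$. Hence ${\rm Tr}\,T^3\le C/m^2$, which is integrable in $k$ and $\omega$.

For bounded $m$ the gap gives $G\le C|\psi\rangle\langle\psi|/k^2+C(1+\hat q^2)^{-1}$. Moreover,

$$\frac{\langle\psi|U|\psi\rangle}{k^2}\le3g\int\frac{d^2q}{(2\pi)^2}\frac{|\tilde\nu|^2}{k^2+q^2}\le C(1+|\ln|k||).$$

Hence ${\rm Tr}\,T^3\le C(1+|\ln|k||)^3$, which is also integrable.

As $n\to\infty$, the last term of Eq. (3) increases to $\langle\!\langle T^2\rangle\!\rangle$. This is infinite, because the first term of Eq. (S1) diverges while $c_2$ is finite. Finally, $y^2/(1+y)$ is strictly convex. So is $\Delta\mu$, and hence so is $\mathcal E/n=\int_0^1\Delta\mu(sn)\,ds$.

## Derivation of equation (4)

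In the eigenbasis of $h$, with eigenvalues $\epsilon_i$,

$$\int_0^\infty\frac{d\omega}{2\pi}{\rm Tr}\,T^2=\sum_{ij}\frac{|U_{ij}|^2}{\epsilon_i+\epsilon_j}. \tag{S3}$$

Factoring out $\psi(\mathbf x_1)\psi(\mathbf x_2)$ gives $\langle\!\langle T^2\rangle\!\rangle=\langle V,H^{-1}V\rangle$. Here $V$ is the potential as a function of the relative position $\mathbf r=(\boldsymbol\rho,z)$. The scalar product has the weight $P\,d^2X\,d^3r$, and

$$H=-\partial_z^2-\tfrac12\sum_{i=1,2}\big[\nabla_i^2+\nabla\ln\nu(\mathbf x_i)\cdot\nabla_i\big]\ \ge\ -\partial_z^2 .$$

Let $w$ be the free-space Born wave, $-\nabla^2w=V$. Then $Hw=V-\Sigma$, with $\Sigma=\nabla_{\boldsymbol\rho}\ln P\cdot\nabla w$. It follows that

$$\langle V,H^{-1}V\rangle=\langle w,V\rangle+\langle w,\Sigma\rangle+\mathcal R,\qquad\mathcal R=\langle\Sigma,H^{-1}\Sigma\rangle .$$

With $\bar P(\boldsymbol\rho)=\int P\,d^2X$, the first term of Eq. (S1) is $\bar P(0)\int wV\,d^3r$. Therefore

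$$2c_2=\int d^3r\,[\bar P(0)-\bar P]\,wV-\frac12\int d^3r\,\nabla\bar P\cdot\nabla w^2-\mathcal R. \tag{S4}$$

The cutoff can now be removed. It convolves $w$ and $V$ with an exponentially decaying kernel of width $1/\Lambda$. Uniformly in $\Lambda$, we thus have $|w|,\ |\partial_z^{-1}\nabla_{\boldsymbol\rho} w|\le C/r$, $|\nabla w|\le C/r^2$ and $|V|\le C/r^3$. Also $\bar P(0)-\bar P=O(\rho^2)$ and $F<\infty$, since $\psi$ is bounded and has finite kinetic energy. Dominated convergence applies to both integrals. It applies to $\mathcal R$ through the bound $\mathcal R\le\|\partial_z^{-1}\Sigma\|^2$, which follows from $H\ge-\partial_z^2$.

Without the cutoff, and for $r\neq0$,

$$w=\frac{3a\rho^2}{2r^3},\qquad V=\frac{3a}{r^3}\Big(1-\frac{3z^2}{r^2}\Big),\qquad \partial_z^{-1}\partial_\rho w=-\frac{3az\rho}{2r^3}.$$

Substituting $z=\rho\cot\theta$, and writing $\alpha=27\pi a^2/32$, we find

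$$\int dz\,wV=\frac{\alpha}{\rho^3},\qquad\int dz\,w^2=\frac\alpha\rho,\qquad\int dz\,(\partial_z^{-1}\partial_\rho w)^2=\frac{\alpha}{3\rho}.$$

A radial integration by parts shows that $D=\int d^2\rho\,[\bar P(0)-\bar P]/\rho^3$. Its Fourier form follows from $\int d^2\rho\,(1-\cos\mathbf q\cdot\boldsymbol\rho)/\rho^3=2\pi q$.

The first two terms of Eq. (S4) are therefore $\alpha D$ and $-\alpha D/2$. We obtain

$$2c_2=\tfrac12\alpha D-\mathcal R,\qquad 0\le\mathcal R\le\tfrac13\alpha F, \tag{S5}$$

which is Eq. (4).

## Derivation of equation (5)

The curvature bounds on $W$ imply $\Omega\le-\nabla\nabla\ln\psi\le\lambda\Omega$, by the argument of Brascamp and Lieb [10], which we recall. By the Feynman-Kac formula, $\psi\,e^{\mathbf x\cdot\Omega\mathbf x/2}$ is a normalized long-time limit of Gaussian averages of

$$\exp\Big[-\int ds\,\big(W(\mathbf x_s)-\tfrac12\mathbf x_s\cdot\Omega^2\mathbf x_s\big)\Big],$$

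where $\mathbf x_s=e^{-s\Omega}\mathbf x+\text{noise}$. The exponent is concave, so the average is log-concave by Prékopa's theorem. With $\lambda\Omega$ in place of $\Omega$ the exponent is convex, so the average is log-convex by Hölder's inequality.

Fix $\mathbf X$ and a direction $\hat{\boldsymbol\rho}$, and write $P=P_0e^{-\Theta(\rho)}$ along that ray. Then $\Theta(0)=\Theta'(0)=0$ and $\sigma\le\Theta''\le\lambda\sigma$, with $\sigma=\hat{\boldsymbol\rho}\cdot\Omega\hat{\boldsymbol\rho}$. Consequently $\rho^2\le2\Theta/\sigma$ and $\Theta'^2\le2\lambda\sigma\Theta$. The contributions of the ray to $D$ and $F$ are, respectively,

$$P_0\int_0^\infty\frac{e^{-\Theta}}{\rho}\,d\Theta\ \ge\ P_0\sqrt{\frac{\pi\sigma}{2}},\qquad P_0\int_0^\infty\Theta'e^{-\Theta}\,d\Theta\ \le\ P_0\sqrt{\frac{\pi\lambda\sigma}{2}} .$$

Integrating over $\mathbf X$ and the direction gives Eq. (5). For harmonic traps both relations are equalities.

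## Derivation of equation (6)

Set $l_\perp=1$ and $\mathbf x=(x,y)$. Take $\psi\propto e^{-(x^2+y^2)/2}\,b(x)$, where $b$ is smooth and even, equals $d$ for $|x|\le d$, and rises monotonically to $1$ at $|x|=2d$, with $|b'|\le C/d$. This is the ground state of $W=\nabla^2\psi/2\psi+{\rm const}$, which is harmonic outside the sheet.

Up to normalization, the sheet changes $\nu$ by a function whose $L^2$ norm is $O(d^{1/2})$ and whose gradient has norm $O(d^{-1/2})$. By the Cauchy-Schwarz inequality in the Fourier form of $D$, the quantity $D$ stays bounded as $d\to0$.

On the other hand, $\mathcal R\ge2\langle\Sigma,v\rangle-\langle v,Hv\rangle$ for any $v$. With $\mathbf R=(x_1,x_2,y_1-y_2,z)$, we choose

$$v=\beta\,\zeta(y_1+y_2)\,\vartheta(x_1)\,\varphi(\mathbf R).$$

Here $\beta>0$ is a constant, $\zeta\ge0$ is a fixed bump, and $\vartheta$ rises from $0$ to $1$ within $|x_1|\le d$. The function $\varphi\ge0$ is homogeneous of degree $-1$ and supported in a narrow cone around $(0,1,0,0)$, in which $\partial_{x_1}w\ge Ca/R^2$. It is cut off smoothly outside $Bd<R<1$, with $B$ a large constant.

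Since $\mathbf R$ is four-dimensional, $\nabla\varphi$ contributes $O(\beta^2\ln d^{-1})$ to $\langle v,Hv\rangle$. The step $\vartheta$ contributes only $O(\beta^2d)$, because it lies where $P=O(d^2)$.

In $\langle\Sigma,v\rangle$, the gradient of the Gaussian contributes $O(\beta a)$. The rise of $b^2$ in $d<x_1<2d$ contributes at least

$$C\beta a\int\frac{d^3R}{R^3}\ \ge\ C\beta a\ln d^{-1}.$$

The other flank of the sheet contributes nothing, since $\vartheta=0$ there. Taking $\beta$ to be a small fixed multiple of $a$ gives $\mathcal R\ge a^2(2C'\ln d^{-1}-C)$ with $C'>0$. Equation (6) follows from Eq. (S5).

## Derivation of equations (7) and (8)

We match the gradient term to the response to a weak ripple, as in Refs. [8,11]. For a general condensate amplitude $\phi=\sqrt{n_{\rm 3D}}$, the Gross-Pitaevskii equation gives $h=-\frac12\nabla^2+\nabla^2\phi/2\phi$. With $K=\phi V\phi$, the Bogoliubov Hamiltonian in terms of quadratures is

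$$\tfrac12\hat Ph\hat P+\tfrac12\hat X(h+2K)\hat X-\tfrac12{\rm Tr}(h+K).$$

At uniform density $n_0$ we write

$$\epsilon=p^2/2,\qquad u=n_0V(\mathbf p),\qquad E=\sqrt{\epsilon^2+2\epsilon u},\qquad S=\epsilon/E .$$

Each mode has $\langle\hat X^2\rangle=S/2$ and $\langle\hat P^2\rangle=1/2S$.

Let $\phi=\sqrt{n_0}(1+\eta)$, with $\eta$ a sinusoid of wave vector $\mathbf Q$. To second order, $\delta h=Q^2(\eta^2-\eta)/2$ and $\delta K=\eta u+u\eta+\eta u\eta$.

First-order perturbation theory gives $\delta h_{\mathbf{pp}}(1-S)^2/4S+\delta K_{\mathbf{pp}}(S-1)/2$ per mode. The second order is $-\frac12\sum|A_{\mathbf{pp}'}|^2/(E+E')$, with the pair-creation amplitude

$$A_{\mathbf{pp}'}=\tfrac12\Big[\sqrt{SS'}\,(\delta h+2\delta K)-\delta h/\sqrt{SS'}\Big]_{\mathbf{pp}'}.$$

Including the Born subtraction, the energy density changes by $\overline{\eta^2}\,\Pi(\mathbf Q)$, where

$$\begin{aligned}\Pi=\int\!\frac{d^3p}{(2\pi)^3}\Big\{&\frac{Q^2(1-S)^2}{8S}+\frac{S-1}{4}\,(u_{\mathbf p+\mathbf Q}+u_{\mathbf p-\mathbf Q})+\frac{3u^2}{p^2}\\&-\frac{\big[2S_+S_-(u_++u_-)+\frac12Q^2(1-S_+S_-)\big]^2}{8S_+S_-(E_++E_-)}\Big\},\end{aligned} \tag{S6}$$

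and $\pm$ refers to $\mathbf p\pm\mathbf Q/2$. The value $\Pi(0)$ is the LDA. Writing $\Pi=\Pi(0)+\Gamma Q^2+\dots$, the gradient energy density is $\Gamma(\nabla n_{\rm 3D})^2/4n_0^2$.

Let $\partial$ be the derivative with respect to $\mathbf p$ along $\mathbf Q$, and define $\tau=1-S^2$. Then $u/E=\tau/2S$, and $R\equiv S^2u^2/E=\epsilon\tau^2/4S$. Expanding Eq. (S6) gives

$$\Gamma=\int\!\frac{d^3p}{(2\pi)^3}\Big\{-\frac{(1-S)^2(2+S)}{8}+\frac{S-1}{4}\partial^2u-R\Big[\frac{\partial^2\ln S}{4}+\frac{\partial^2u}{4u}-\frac{\partial^2E}{8E}\Big]\Big\}.$$

Put $B=\partial\ln u$ and $\Delta=\partial\ln\epsilon-B$. Then $\partial\ln S=\tau\Delta/2$ and $\partial\ln E=B+\Delta-\tau\Delta/2$. We integrate each second derivative by parts. The boundary terms vanish, and

$$\Gamma=\int\!\frac{d^3p}{(2\pi)^3}\Big\{-\frac{(1-S)^2(2+S)}{8}+\frac R4\Big[\Big(1-2\tau+\frac54\tau^2\Big)\Delta^2-S^2B\Delta\Big]\Big\}. \tag{S7}$$

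Since $u$ depends only on the direction of $\mathbf p$, so do $b=pB$ and $p\Delta=2c-b$, where $c=\hat{\mathbf p}\cdot\hat{\mathbf Q}$. At fixed direction $p^2dp=8u^{3/2}S^2\tau^{-5/2}dS$. The three radial integrals are

$$\int_0^1\!\frac{S^2(1-S)^2(2+S)}{\tau^{5/2}}dS=\frac23,\qquad\int_0^1\!\frac{S(1-2\tau+\frac54\tau^2)}{\sqrt\tau}dS=\frac7{12},\qquad\int_0^1\!\frac{S^3}{\sqrt\tau}dS=\frac23 .$$

Denoting the angular average by $\langle\cdot\rangle$, we obtain

$$96\pi^2\,\Gamma=\big\langle u^{3/2}(-32+28c^2-44cb+15b^2)\big\rangle .$$

Integration by parts on the sphere gives $\langle c\,p\,\partial\Phi\rangle=\langle(3c^2-1)\Phi\rangle$ for any function $\Phi$ of the direction. With $\Phi=u^{3/2}$ this removes the mixed term:

$$\Gamma=\frac{(gn_0)^{3/2}}{96\pi^2}\,\gamma,\qquad\gamma=\Big\langle15\,\frac{(p\,\partial f)^2}{\sqrt f}-\Big(\frac83+60c^2\Big)f^{3/2}\Big\rangle. \tag{S8}$$

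Let $s=k/p$. For $\mathbf Q$ along $z$ we have $c=s$ and $p\,\partial f=6\varepsilon_{dd}s(1-s^2)$. For transverse $\mathbf Q$ we have $p\,\partial f=-6\varepsilon_{dd}s^2c$, and the azimuthal average of $c^2$ is $(1-s^2)/2$. This gives Eqs. (7) and (8). At $\varepsilon_{dd}=1$,

$$\gamma_\parallel=30\sqrt3-32\sqrt3,\qquad\gamma_\perp=\tfrac{15}2\sqrt3-\tfrac{19}2\sqrt3 .$$

## Derivation of equation (9)

We estimate $\Delta\mu$, from which $\mathcal E$ follows by integration. All bounds are uniform in $\Lambda$. Axial momentum $k$ contributes

$$\mu_k=\partial_ne_k=-n\int_0^\infty\frac{d\omega}{2\pi}\,{\rm Tr}\frac{T^2}{1+nT}.$$

Its LDA value $\mu_k^{(0)}$ is obtained by replacing $T$ with $t=\nu(\mathbf x)V(\mathbf p)G(\epsilon)$, where $\epsilon=p^2/2$, and the trace with $\int d^2x\,d^2q/(2\pi)^2$. The Born subtraction is the same in the exact energy and in the LDA. We therefore need only $\int dk\,(\mu_k-\mu_k^{(0)})$, which we split at $k_0=n^{\delta/4}$.

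*Small momenta, $|k|<k_0$.* Write $V=V_<+V_>$, according to whether $q^2<n$ or $q^2>n$, and split $U$ and $T$ in the same way. Since $\det(1+nT)\ge\det(1+nT_>)$,

$${\rm Tr}[nT-\ln(1+nT)]\le n\,{\rm Tr}\,T_<+\tfrac12n^2\,{\rm Tr}\,T_>^2 .$$

After integration over $\omega$, the first term is $\frac n2{\rm Tr}\,U_<\le Cnk^2\ln(1+n/k^2)$. By Eqs. (S2) and (S3), the second is at most $n^2\,{\rm Tr}\,U_>^2/2k^2\le Cnk^2$.

The inequality $y^2/(1+y)\le2[y-\ln(1+y)]$ gives $n|\mu_k|\le2|e_k|$. The same bounds hold in the LDA. This region thus contributes $O(k_0^3\ln n)$.

*Large momenta, $|k|>k_0$.* We replace $T$ by $Y=\psi G\psi V(\hat{\mathbf q},k)$, which has the same nonzero spectrum. Its symbol $y$, defined by $Ye^{i\mathbf q\cdot\mathbf x}=y\,e^{i\mathbf q\cdot\mathbf x}$, is

$$y=\nu V\sum_\pm(\epsilon\pm i\omega+\mathcal B)^{-1}1,\qquad\mathcal B=-\tfrac12\nabla^2-\nabla\ln\psi\cdot\nabla-i\mathbf q\cdot(\nabla+\nabla\ln\psi).$$

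Expand the resolvent in $\mathcal B$, and let $y_j$ collect the terms with $j$ spatial derivatives, so that $y_0=t$. We have $|G^{(l)}(\epsilon)|\le CG/\epsilon^l$. Hence $|y_j|\le t\,p^{-j}$ times a polynomial in $|\mathbf x|$, and each $\mathbf q$ derivative gains a further factor $1/p$.

On $L^2(\nu\,d^2x)$ the resolvent is unitarily equivalent to $(h\pm i\omega)^{-1}$, so its norm is at most $C/m$, where again $m=k^2+\omega$. Also $\int V^2d^2q\le Ck^2$. Keeping the terms with $j<N$ therefore leaves an error of Hilbert-Schmidt norm at most $C|k|^{1-N}/m$. Likewise $\|Y\|_{\rm HS}\le C|k|/m$.

Next we solve $(1+nY)Z=Y$ order by order, using the composition rule for symbols:

$$(1+nt)\,z_j=y_j-n\!\!\sum_{l+|\alpha|+i=j,\ i<j}\!\!\frac{1}{\alpha!}\,\partial_{\mathbf q}^\alpha y_l\,(-i\nabla)^\alpha z_i .$$

By induction, $z_j$ and its derivatives obey the same bounds as $y_j$, with $t$ replaced by $t/(1+nt)$, uniformly in $n$. The decay of $\nu$ absorbs the polynomials.

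After rescaling $\mathbf q\to|k|\mathbf q$, the functions $m|k|^jy_j$ and $m|k|^jz_j$, and all their derivatives, are bounded by a constant times the weight $(1+|\mathbf x|)^{-3}(1+q)^{-2}$. We can then apply the semiclassical composition theorem [12], with small parameter $1/|k|$. It states that the composition series truncated at order $N$ has a remainder bounded by $C|k|^{-N}$ times the product of the two weights.

The operator $Z_N$ with symbol $\sum_{j<N}z_j$ therefore satisfies

$$\|(1+nY)Z_N-Y\|_{\rm HS}\le Cn|k|^{1-N}/m .$$

Furthermore $\|(1+nY)^{-1}\|\le Cn$, as follows from $T\ge0$ and

$$(1+nY)^{-1}=1-n\psi G^{1/2}(1+nT)^{-1}G^{1/2}\psi V .$$

Inserting these bounds in $\mu_k=-n\int\frac{d\omega}{2\pi}{\rm Tr}(YZ)$, and expanding the product in the same way, gives

$$\mu_k=\sum_{j<N}\mu_k^{(j)}+O(n^3|k|^{-N}).$$

The integrand of $\mu_k^{(j)}$ is bounded by $p^{-j}nt^2/(1+nt)\le p^{-j}t$, times a polynomial in $|\mathbf x|$. Thus $|\mu_k^{(j)}|\le C|k|^{2-j}$ for $j\ge1$. Using $nt^2$ instead gives $|\mu_k^{(2)}|\le Cn/k^2$, so the second-order term is integrable at large $k$.

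The odd orders vanish under $\mathbf q\to-\mathbf q$. The orders $j\ge4$ contribute $O(1/k_0)$, and the remainder is $O(1)$ once $N\ge1+12/\delta$. Extending the integral of $\mu_k^{(2)}$ to $|k|<k_0$ costs $O(k_0)$. Altogether,

$$\Delta\mu=\Delta\mu_{\rm LDA}+\int\frac{dk}{2\pi}\,\mu_k^{(2)}+O(n^\delta).$$

*The second-order term.* The recursion involves the trap only through $n_{\rm 3D}=n\nu$ and its derivatives, and it is invariant under transverse rotations. After integration over $n$ and one integration by parts, the second-order energy is $\int d^2x\,\mathcal G(n_{\rm 3D})(\nabla n_{\rm 3D})^2$, with a function $\mathcal G$ that does not depend on the trap.

We may therefore determine $\mathcal G$ from a weak transverse ripple. For such a ripple the composition series is, at each $k$, the Taylor expansion of Eq. (S6) in $\mathbf Q$. Hence $\mathcal G=\Gamma/4n_{\rm 3D}^2$ with $\gamma=-2\sqrt3$, which proves Eq. (9).

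For the round trap, $\int\nu^{5/2}=2/(5\pi^{3/2}l_\perp^3)$ and $\int(\nabla\nu)^2/\sqrt\nu=16/(9\sqrt\pi\,l_\perp^3)$. These give Eq. (10).
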